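\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\leqc}{\preceq_{C}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The football model and exponential tilting]{The football model, exponential tilting and a canonical martingale coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two probability measures in convex order admit a martingale coupling, and usually many.
Aldous and Kolesnik asked for a canonical choice in connection with their football model of tournaments.
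Guo, Juillet and Tang gave one for uniform measures on $n$ points by minimizing entropy.
For general marginals, however, every martingale coupling may have infinite entropy.
We show that any two measures in convex order on the line have exactly one martingale coupling whose conditional laws are (possibly degenerate) exponential tilts of one another.
Nothing beyond first moments is assumed.
This coupling depends continuously on the marginals, and it minimizes the entropy whenever the minimum is finite.
It is the limit of Sinkhorn's algorithm if the second marginal has all exponential moments.
The proof rests on a bound for the dual potential by a universal constant.
The result is specific to the line: for irreducible marginals, uniqueness fails in dimension two and existence fails in dimension three.
\end{abstract}

\maketitle

\section{Introduction}
\label{sc1}

A martingale coupling of two probability measures $\mu$ and $\nu$ is the law of a pair $(X,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $\E(Y|X)=X$.
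By Strassen's theorem \cite{Str65}, such a pair exists if and only if $\mu$ is dominated by $\nu$ in convex order, written $\mu\leqc\nu$.
These couplings appear in optimal transport \cite{BJ16,BNT17}, in model calibration \cite{CCRW,NW24} and in the theory of tournaments \cite{AK22}.
In the last context, Aldous and Kolesnik \cite{AK22} drew attention to the lack of a canonical choice, and Guo, Juillet and Tang \cite{GJT} proposed the coupling of least entropy.
The main contribution of this work is to extend that construction to every pair $\mu\leqc\nu$ on the line, including the pairs for which the entropy is identically infinite.

Throughout, $\M(\mu,\nu)$ is the set of martingale couplings, $(\pi_x)$ is the disintegration of $\pi$ with respect to its first marginal, and $H(\cdot|\cdot)$ is the relative entropy.
Marginals have finite first moments.
Unless stated otherwise, convergence of measures refers to the Wasserstein distance $W_1$.

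\subsection{The football model}
\label{sc11}
In the model of \cite{AK22}, a tournament between $n$ teams is described by a doubly stochastic matrix $(m_{ij})$.
The number of goals of team $i$ has law $M_i=\sum_j m_{ij}\delta_{j-1}$, and team $i$ beats team $j$ with probability $p_{ij}=\omega(M_i,M_j)$, where
\[
\omega(\alpha,\beta):=\P(Y>Y')+\tfrac12\P(Y=Y'),\qquad (Y,Y')\sim\alpha\otimes\beta .
\]
The score $x_i=\sum_{j\ne i}p_{ij}$ equals the mean of $M_i$.
So each martingale coupling of $\frac1n\sum_i\delta_{x_i}$ and $\frac1n\sum_j\delta_{j-1}$ gives a tournament with prescribed scores.

Among the matrices with given scores, \cite{GJT} selects the minimizer of $\sum_{ij}m_{ij}\log m_{ij}$.
It is proved there (Theorems 3.5 and 3.6) that the rows of the minimizer increase with the score in stochastic order, and that Sinkhorn's algorithm converges to it on each irreducible block.
The ordering of the rows gives \emph{strong stochastic transitivity} (SST): if $p_{ij}\ge\frac12$ and $p_{jk}\ge\frac12$, then $p_{ik}\ge\max(p_{ij},p_{jk})$.

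\subsection{Tilted couplings}
\label{sc12}
We replace the minimization by a condition on pairs of rows, which makes sense for all marginals.

\begin{definition}[Tilted coupling]\label{def:tilt}
For probability measures $\alpha,\beta$ on $\R$, write $\alpha\lhd\beta$ if one of the following holds:
\begin{enumerate}[itemsep=3pt]
\item $\beta(dy)=c\,e^{\theta y}\alpha(dy)$ for some $c>0$ and $\theta\in[0,\infty)$;
\item $\alpha$ and $\beta$ are \emph{separated}, i.e., $\alpha((-\infty,t])=\beta([t,\infty))=1$ for some $t\in\R$.
\end{enumerate}
A coupling $\pi\in\M(\mu,\nu)$ is \emph{tilted} if $\pi_x\lhd\pi_{x'}$ for all $x<x'$ in a set of full $\mu$-measure.
\end{definition}

The second case is the limit $\theta=\infty$ of the first.
We will see that the kernel of a tilted coupling has a continuous version on $\supp\mu$, and we always use this version.

To state the main result, we recall the decomposition of \cite[Appendix A]{BJ16}, see also \cite{BNT17}.
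For $\mu\leqc\nu$ on $\R$, let
\[
\Delta(t)=\Delta_{\mu,\nu}(t):=\int(y-t)_+\,(\nu-\mu)(dy)\ \ge 0 .
\]
Let $I_k$, $k\ge1$, be the connected components of $\{\Delta>0\}$, and let $\mu^{(k)}:=\mu|_{I_k}$.
There are measures $\nu^{(k)}$, carried by $\bar I_k$, such that every $\pi\in\M(\mu,\nu)$ has the following properties:
$\pi_x=\delta_x$ for $\mu$-almost every $x\in\{\Delta=0\}$, and $\pi^{(k)}:=\pi|_{I_k\times\R}$ has second marginal $\nu^{(k)}$.
Moreover, $\Delta_{\mu^{(k)},\nu^{(k)}}=\Delta 1_{I_k}$, the measures $\nu^{(k)}$ and $\nu$ agree on $I_k$, and $I_k$ is the interior of the convex hull of $\supp\nu^{(k)}$.
The pair is \emph{irreducible} if there is a single component and it has full $\mu$-measure.

\begin{theorem}\label{thm:main}
Let $\mu\leqc\nu$ be probability measures on $\R$.
Then $\M(\mu,\nu)$ contains exactly one tilted coupling $\Gamma=\Gamma(\mu,\nu)$.
Its kernel is increasing in stochastic order, and the following hold.
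\begin{enumerate}[itemsep=3pt]
\item $\Gamma$ is the only $\pi\in\M(\mu,\nu)$ such that, for each $k$, there are real Borel functions $f,g,h$ with
\begin{equation}\label{eq:gibbs}
\pi^{(k)}(dx,dy)=e^{f(x)+g(y)+h(x)y}\,\mu^{(k)}(dx)\,\nu^{(k)}(dy).
\end{equation}
\item For every $\gamma\in\M(\mu,\nu)$, we have in $[0,\infty]$
\begin{equation}\label{eq:pyth}
H(\gamma|\mu\otimes\nu)=H(\gamma|\Gamma)+H(\Gamma|\mu\otimes\nu).
\end{equation}
In particular, $\Gamma$ is the unique entropy minimizer whenever the minimum is finite.
\item If $\mu_n\leqc\nu_n$ and $(\mu_n,\nu_n)\to(\mu,\nu)$, then $\Gamma(\mu_n,\nu_n)\to\Gamma$.
Moreover, $\Gamma(\mu_n,\nu_n)_{x_n}\to\Gamma_x$ whenever $x_n\in\supp\mu_n$ converges to $x\in\supp\mu$.
\end{enumerate}
\end{theorem}

Finitely supported pairs are dense, so $\Gamma$ is the only continuous extension of the finite entropic construction.

Next we describe the algorithm.
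Assume that $\nu$ has finite exponential moments of all orders, and let $I$ be the interior of the convex hull of $\supp\nu$.
Let $m$ be a measure equivalent to $\nu$ that also has all exponential moments.
For $x\in I$, let $T_xm$ be the unique probability measure with mean $x$ of the form $c\,e^{\theta y}m(dy)$, $\theta\in\R$.
For $x\notin I$, let $T_xm:=\delta_x$.
Starting from $m_0:=\nu$, set
\begin{equation}\label{eq:sinkhorn}
\pi^k(dx,dy):=\mu(dx)\,T_xm_k(dy),\qquad \nu_k:=\int T_xm_k\,\mu(dx),\qquad m_{k+1}:=\frac{d\nu}{d\nu_k}\,m_k .
\end{equation}
This is the scheme of \cite[Section 3.3]{GJT}, with the normalizations of the rows and of their barycenters merged into one step.
A moment condition is needed to define it, since a measure without exponential moments has no nontrivial tilt.

\begin{theorem}\label{thm:sinkhorn}
Let $\mu\leqc\nu$ on $\R$, where $\nu$ has finite exponential moments of all orders.
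Then the iteration \eqref{eq:sinkhorn} is well defined, $H(\nu_k|\nu)$ decreases to $0$, and $\pi^k\to\Gamma(\mu,\nu)$.
Moreover, $H(\nu_k|\nu)\le H(\Gamma|\mu\otimes\nu)/k$ for $k\ge1$.
\end{theorem}

In the football model with $n$ teams, the last bound is at most $(\log n)/k$ for every score, reducible or not.

Finally, one may ask for Theorem \ref{thm:main} (1) on $\R^d$, at least when some martingale coupling is equivalent to $\mu\otimes\nu$.
Call $\pi\in\M(\mu,\nu)$ a \emph{Gibbs coupling} if it has a density $e^{f(x)+g(y)+h(x)\cdot y}$ with respect to $\mu\otimes\nu$, where $f,g,h$ are finite Borel functions.
The answer is negative in every dimension other than one.

\begin{theorem}\label{thm:dim}
~
\begin{enumerate}[itemsep=3pt]
\item For $d\ge2$, there are $\mu\leqc\nu$ on $\R^d$ with two distinct Gibbs couplings, both of finite entropy.
\item For $d\ge3$, there are compactly supported $\mu\leqc\nu$ on $\R^d$ that have a martingale coupling equivalent to $\mu\otimes\nu$, but no Gibbs coupling.
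\end{enumerate}
\end{theorem}

We do not know whether existence can fail for $d=2$.

\subsection{Earlier work and guideline}
\label{sc13}
The entropy minimizer in $\M(\mu,\nu)$ is known as the martingale Schr\"odinger bridge.
On the line, Nutz and Wiesel \cite{NW24} characterized it by \eqref{eq:gibbs} with integrable potentials.
They assume irreducibility, finite entropy, and a boundary condition that forces $\mu$ to have bounded support.
They remark that the form \eqref{eq:gibbs} of the minimizer survives without the boundary condition.
They also remark that the classical proof that such a form implies optimality, with no integrability of the potentials, does not apply to martingales.
Theorem \ref{thm:main} gives this implication on the line, and Theorem \ref{thm:dim} (1) shows that it is false in the plane.

On $\R^d$, the bridge is studied in \cite{BBBL}, and dual attainment is proved in \cite{CMS} under a strengthened form of irreducibility.
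Dual attainment for irreducible pairs, due to Hasenbichler, Pammer and Schrott, is announced in \cite{BBBL}.
These results concern problems with a finite value.
Sinkhorn-type schemes are shown to converge in \cite{BLS,CCRW,KRW} under hypotheses that make the potentials bounded.
Those papers allow a cost function and obtain exponential rates, which we do not.
Theorem \ref{thm:sinkhorn} needs neither irreducibility nor finite entropy.
We are not aware of an earlier existence, uniqueness or continuity theorem for the entropic martingale coupling that covers infinite entropy.
Canonical couplings of other kinds are known, such as the left-curtain coupling \cite{BJ16} and stretched Brownian motion \cite{BBHK}.

Several ingredients are borrowed.
The idea of treating infinite entropy through a closed condition on the density comes from the work of Ghosal, Nutz and Bernton \cite{GNB} on ordinary couplings.
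The compactness of Lipschitz kernels goes back to Kellerer \cite{Ke72}.
On the line, the Jensen gap of a convex function does not depend on the martingale coupling \cite{BJ16,BNT17}.
Beiglb\"ock, Hasenbichler and Pammer \cite{BHP} discovered that this fails for $d\ge2$, and deduced that Bass martingales need not be unique.
Theorem \ref{thm:dim} (1) is an entropic counterpart of their result, and it exploits the same phenomenon.

The key new step is Proposition \ref{pro:universal}.
It says that the Jensen gap of the potential $-g$ is at most $1+\log2$, whatever the marginals.
This bound takes the place of all integrability assumptions.

\medskip
{\bf Organization of the paper}:
Section \ref{sc2} constructs a tilted coupling.
Section \ref{sc3} completes the proof of Theorem \ref{thm:main}, and applies it to the football model with many teams.
Theorems \ref{thm:sinkhorn} and \ref{thm:dim} are proved in Sections \ref{sc4} and \ref{sc5}.

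\section{Existence of a tilted coupling}
\label{sc2}

In this section, we show that limits of tilted couplings are tilted, and we then approximate by finitely supported marginals.
We start with a reformulation of $\lhd$, using the convention $e^{-\infty}=0$.

\begin{lemma}\label{lem:tilt}
We have $\alpha\lhd\beta$ if and only if, for some $\theta\in[0,\infty]$,
\begin{equation}\label{eq:swap}
\beta(dy)\,\alpha(dy')=e^{-\theta(y'-y)}\,\alpha(dy)\,\beta(dy')\qquad\text{on }\{y<y'\}.
\end{equation}
The relation $\lhd$ is closed under weak convergence, and it implies the stochastic order.
\end{lemma}

\begin{proof}
For $\theta=\infty$, \eqref{eq:swap} says that $\alpha$ and $\beta$ are separated.
Let $\theta<\infty$ and $\tilde\alpha:=e^{\theta y}\alpha$.
Then \eqref{eq:swap} says that $\beta\otimes\tilde\alpha=\tilde\alpha\otimes\beta$ on $\{y<y'\}$.
The same then holds on $\{y>y'\}$ by symmetry, and it always holds on the diagonal.
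So \eqref{eq:swap} is equivalent to $\beta\otimes\tilde\alpha=\tilde\alpha\otimes\beta$, i.e., to the proportionality of $\beta$ and $\tilde\alpha$.

For closedness, extract a subsequence along which the parameters converge in $[0,\infty]$, and test \eqref{eq:swap} against continuous functions with compact support in $\{y<y'\}$.
Finally, evaluate \eqref{eq:swap} on $(-\infty,t]\times(t,\infty)$.
The distribution functions satisfy $F_\beta(1-F_\alpha)\le F_\alpha(1-F_\beta)$, so $F_\beta\le F_\alpha$.
\end{proof}

For two measures in stochastic order, $W_1$ is the difference of the means.
So a tilted coupling satisfies
\begin{equation}\label{eq:iso}
W_1(\pi_x,\pi_{x'})=|x-x'|
\end{equation}
on a set of full measure.
Since $W_1$ is complete, the kernel extends continuously to $\supp\mu$.
By Lemma \ref{lem:tilt}, the extension satisfies $\pi_x\lhd\pi_{x'}$ for all $x<x'$ in $\supp\mu$.

\begin{proposition}\label{pro:closed}
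Let $\pi^n\in\M(\mu_n,\nu_n)$ be tilted, and let $(\mu_n,\nu_n)\to(\mu,\nu)$.
Then $(\pi^n)$ is relatively compact, and each limit point is a tilted element of $\M(\mu,\nu)$.
If $\pi^n\to\pi$ and $x_n\in\supp\mu_n$ converges to $x\in\supp\mu$, then $\pi^n_{x_n}\to\pi_x$.
\end{proposition}

\begin{proof}
Relative compactness follows from that of the marginals.
The conditions $\int\zeta(x)(y-x)\,d\pi^n=0$, for $\zeta$ bounded and continuous, pass to the limit.
So we may assume that $\pi^n\to\pi\in\M(\mu,\nu)$.

Fix $x\in\supp\mu$ and $x_n\in\supp\mu_n$ with $x_n\to x$; such a sequence always exists.
For $\varepsilon>0$, let $\zeta(u):=(\varepsilon-|u-x|)_+$ and
\[
\kappa^\varepsilon_x:=\frac{\int\zeta(u)\,\pi_u\,\mu(du)}{\int\zeta\,d\mu}.
\]
Define $\kappa^{n,\varepsilon}_x$ in the same way from $\pi^n$, for large $n$.
Then $\kappa^{n,\varepsilon}_x\to\kappa^\varepsilon_x$.
By \eqref{eq:iso} and the convexity of $W_1$, we have $W_1(\pi^n_{x_n},\kappa^{n,\varepsilon}_x)\le\varepsilon+|x_n-x|$.
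Hence $(\pi^n_{x_n})$ is a Cauchy sequence.
Its limit $\kappa_x$ has mean $x$ and satisfies $W_1(\kappa_x,\kappa^\varepsilon_x)\le\varepsilon$, so it does not depend on $(x_n)$.

By Lemma \ref{lem:tilt}, $\kappa_x\lhd\kappa_{x'}$ for all $x<x'$ in $\supp\mu$.
By the differentiation theorem for Radon measures, $\kappa^\varepsilon_x\to\pi_x$ weakly as $\varepsilon\to0$, for $\mu$-almost every $x$.
Thus $\pi$ is tilted, and $(\kappa_x)$ is its continuous kernel.
\end{proof}

The next lemma is the usual Lagrange multiplier argument.
We state it on $\R^d$ for use in Section \ref{sc5}.

\begin{lemma}\label{lem:lagrange}
Let $\mu,\nu$ be purely atomic on $\R^d$, with sets of atoms $A$ and $B$.
Assume that some $\bar\pi\in\M(\mu,\nu)$ with $H(\bar\pi|\mu\otimes\nu)<\infty$ charges every point of $A\times B$.
Then $H(\cdot|\mu\otimes\nu)$ has a minimizer $\pi$ on $\M(\mu,\nu)$, and $\pi$ is a Gibbs coupling.
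\end{lemma}

\begin{proof}
A minimizer exists by compactness and lower semicontinuity.
Csisz\'ar's inequality for entropy minimizers over convex sets \cite[Theorem 2.2]{Cs75} gives $H(\bar\pi|\mu\otimes\nu)\ge H(\bar\pi|\pi)+H(\pi|\mu\otimes\nu)$.
So $\pi$ charges every point of $A\times B$.

Let $x,x'\in A$, and let $q$ be a finitely supported signed measure on $B$ with zero mass and zero first moment.
Then $\pi+s(\delta_x-\delta_{x'})\otimes q\in\M(\mu,\nu)$ for small $|s|$.
Differentiating the entropy at $s=0$ yields $\int\log(\pi_x/\pi_{x'})\,dq=0$.
As $q$ is arbitrary, $\log(\pi_x/\pi_{x'})$ is affine on $B$.
Fixing $x'$ gives the Gibbs form.
\end{proof}

\begin{proposition}\label{pro:exist}
For all $\mu\leqc\nu$ on $\R$, the set $\M(\mu,\nu)$ contains a tilted coupling.
\end{proposition}

\begin{proof}
Let $(X,Y)$ be a martingale with marginals $\mu$ and $\nu$.
Choose finitely valued variables $Y_n\to Y$ in $L^1$, and finite $\sigma$-fields $\mathcal F_n$ increasing to $\sigma(X)$.
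Using independent randomness, let $Y_n'$ equal $Y_n$ with probability $1-\frac1n$, and an independent copy of $Y_n$ otherwise.
Set $X_n:=\E(Y'_n|\mathcal F_n)$.
Then $(X_n,Y'_n)$ is a finitely valued martingale that converges to $(X,Y)$ in $L^1$, and its law charges every pair of atoms of its marginals.

By Lemma \ref{lem:lagrange}, these marginals have a Gibbs coupling $\pi^n$.
For atoms $x<x'$, we have $\pi^n_{x'}=c\,e^{\theta y}\pi^n_x$ with $\theta\in\R$.
If $\theta\le0$, then $\pi^n_{x'}\lhd\pi^n_x$, which contradicts the order of the means.
So $\pi^n$ is tilted, and Proposition \ref{pro:closed} concludes the proof.
\end{proof}

\section{The entropic characterization}
\label{sc3}

In this section, we prove that the tilted coupling is unique.
Subsection \ref{sc31} identifies its density, and Subsection \ref{sc32} bounds its potential.
Theorem \ref{thm:main} is deduced in Subsection \ref{sc33}, and we return to tournaments in Subsection \ref{sc34}.

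\subsection{Gibbs density}
\label{sc31}
We will use the identity
\begin{equation}\label{eq:Delta}
\Delta(t)=\int\Delta_{\delta_z,\pi_z}(t)\,\mu(dz),\qquad \pi\in\M(\mu,\nu).
\end{equation}

\begin{proposition}\label{pro:gibbs}
A coupling $\pi\in\M(\mu,\nu)$ is tilted if and only if \eqref{eq:gibbs} holds for each $k$.
In this case, $\pi_z$ is equivalent to $\nu^{(k)}$ for every $z\in I_k\cap\supp\mu$.
\end{proposition}

\begin{proof}
Assume that $\pi$ is tilted.
For $z\in\supp\mu$, let $J_z$ be the interior of the convex hull of $\supp\pi_z$.
By Definition \ref{def:tilt}, any two of these open intervals are equal or disjoint.
The integrand in \eqref{eq:Delta} vanishes for $t\notin J_z$, so the intervals $J_z$ cover $I_k$.
Since $I_k$ is connected, $I_k\subset J_{z_0}$ for some $z_0$.

Let $z\in I_k\cap\supp\mu$.
The mean of $\pi_z$ lies in $J_{z_0}$, so $\pi_z$ and $\pi_{z_0}$ are not separated, in either order.
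Therefore $\pi_z=e^{f(z)+h(z)y}\pi_{z_0}$ for some real numbers $f(z)$ and $h(z)$.
Comparing means as in the proof of Proposition \ref{pro:exist}, we see that $h$ is increasing.
So $h$ is Borel, and so is the normalizing constant $f$.
Integrating in $z$ shows that $\nu^{(k)}$ is equivalent to $\pi_{z_0}$.
This gives \eqref{eq:gibbs} with $g=\log(d\pi_{z_0}/d\nu^{(k)})$.

Conversely, assume \eqref{eq:gibbs}, and take $x<x'$ outside a suitable null set.
If they lie in the same $I_k$, then $\pi_{x'}$ is a tilt of $\pi_x$, with a positive parameter because $x<x'$.
Otherwise, $\Delta(t)=0$ for some $t\in[x,x']$, and the decomposition shows that $\pi_x$ and $\pi_{x'}$ are separated at $t$.
\end{proof}

\subsection{A universal bound on the potential}
\label{sc32}
We need a classical form of Chernoff's bound.

\begin{lemma}\label{lem:chernoff}
Let $Z$ be a real random variable.
Set $\Lambda(s):=\log\E e^{sZ}\in(-\infty,\infty]$ and $\Lambda^*(z):=\sup_s\,(sz-\Lambda(s))\ge0$.
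Then $\E\Lambda^*(Z)\le1+\log2$.
\end{lemma}

\begin{proof}
For $u>0$, the set $\{\Lambda^*>u\}$ is the union of the open half-lines $\{z:sz-\Lambda(s)>u\}$, over $s\ne0$ with $\Lambda(s)<\infty$.
By Markov's inequality, $Z$ lies in each of them with probability at most $e^{-u}$.
The half-lines with $s>0$ are nested, and so are those with $s<0$.
Hence $\P(\Lambda^*(Z)>u)\le\min(1,2e^{-u})$, and it remains to integrate in $u$.
\end{proof}

Let $(\mu,\nu)$ be irreducible with component $I$, and let $\pi$ satisfy \eqref{eq:gibbs}.
Define
\[
\psi(y):=\log\int e^{f(x)+h(x)y}\,\mu(dx)\in(-\infty,\infty],\qquad y\in\R .
\]
This function is convex and lower semicontinuous.
Since the second marginal of $\pi$ is $\nu$, we have $\psi=-g$ $\nu$-almost everywhere.
So $\psi$ is finite on $I$, and it is continuous on $\bar I$ as a function with values in $(-\infty,\infty]$.
It need not be $\nu$-integrable.
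For $\gamma\in\M(\mu,\nu)$, define the Jensen gap
\[
j_\gamma(x):=\int\psi\,d\gamma_x-\psi(x)\in[0,\infty].
\]

\begin{proposition}\label{pro:universal}
For every $\gamma\in\M(\mu,\nu)$,
\begin{equation}\label{eq:universal}
\int j_\gamma\,d\mu=\int_I\Delta(t)\,\psi''(dt)\le1+\log2 .
\end{equation}
\end{proposition}

\begin{proof}
For $x\in I$ and $y\in\bar I$, Taylor's formula reads
\[
\psi(y)-\psi(x)-\psi'(x+)(y-x)=\int_I\big[(y-t)_+-(x-t)_+-1_{\{t\le x\}}(y-x)\big]\,\psi''(dt),
\]
and the bracket is nonnegative.
Integrate against $\gamma_x(dy)$ and then against $\mu(dx)$.
Tonelli's theorem and \eqref{eq:Delta} give the equality in \eqref{eq:universal}.
So it suffices to prove the bound for $\gamma=\pi$.

Let $(X,Y)\sim\pi$.
We condition on $Y$ rather than on $X$.
Given $Y=y$, the law of $X$ is $e^{f(x)+h(x)y-\psi(y)}\mu(dx)$.
So the conditional cumulant function of $Z:=h(X)$ is
\[
\Lambda_y(s)=\psi(y+s)-\psi(y).
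\]
Taking $s=X-Y$ in the definition of $\Lambda_Y^*(Z)$, we get
\[
V:=\psi(Y)-\psi(X)-h(X)(Y-X)\le\Lambda_Y^*(Z).
\]
Lemma \ref{lem:chernoff}, applied conditionally on $Y$, yields $\E V_+\le1+\log2$.

On the other hand, for $\mu$-almost every $x$, the function $y\mapsto h(x)(y-x)$ is $\pi_x$-integrable with integral zero.
Thus $j_\pi(x)\le\E(V_+|X=x)$, and the result follows.
\end{proof}

\subsection{Uniqueness and entropy}
\label{sc33}
The next proposition shows that $\pi$ minimizes a renormalized entropy, even when the entropy itself is infinite.

\begin{proposition}\label{pro:renorm}
Let $(\mu,\nu)$ be irreducible, and let $\pi\in\M(\mu,\nu)$ be tilted.
Then $H(\pi_x|\nu)<\infty$ for $\mu$-almost every $x$.
For every $\gamma\in\M(\mu,\nu)$,
\begin{equation}\label{eq:renorm}
\int\big[H(\gamma_x|\nu)-H(\pi_x|\nu)\big]\,\mu(dx)=H(\gamma|\pi),
\end{equation}
where the negative part of the integrand is integrable.
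\end{proposition}

\begin{proof}
The logarithm of $d\pi_x/d\nu$ is $L_x(y):=f(x)+h(x)y-\psi(y)$.
By Proposition \ref{pro:universal}, $j_\gamma(x)<\infty$ for $\mu$-almost every $x$.
For such $x$, the function $L_x$ is $\gamma_x$-integrable, and
\[
\int L_x\,d\gamma_x=L_x(x)-j_\gamma(x).
\]
In particular, $H(\pi_x|\nu)=L_x(x)-j_\pi(x)$ is finite.
We also have $H(\gamma_x|\nu)=H(\gamma_x|\pi_x)+\int L_x\,d\gamma_x$, where both sides are infinite if $\gamma_x\not\ll\nu$.
Therefore,
\[
H(\gamma_x|\nu)-H(\pi_x|\nu)=H(\gamma_x|\pi_x)+j_\pi(x)-j_\gamma(x).
\]
By Proposition \ref{pro:universal}, $j_\pi$ and $j_\gamma$ have the same finite integral.
This proves \eqref{eq:renorm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence is Proposition \ref{pro:exist}, and the stochastic ordering comes from Lemma \ref{lem:tilt}.
Let $\pi$ and $\gamma$ be tilted.
To show that they are equal, we may restrict to one component and normalize, so assume irreducibility.
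Exchanging $\pi$ and $\gamma$ changes the sign of the left side of \eqref{eq:renorm}, while the right side stays nonnegative.
Hence $H(\gamma|\pi)=0$, i.e., $\gamma=\pi$.
Now (1) follows from Proposition \ref{pro:gibbs}, and (3) from Proposition \ref{pro:closed}.

For (2), let $\gamma\in\M(\mu,\nu)$, and let $\bar\nu^{(k)}$ be the normalization of $\nu^{(k)}$.
The function $r_k:=\log(d\bar\nu^{(k)}/d\nu)$ is constant on $I_k$, so it is bounded on a set that carries $\nu^{(k)}$.
For $\mu^{(k)}$-almost every $x$, we have $H(\gamma_x|\nu)=H(\gamma_x|\bar\nu^{(k)})+\int r_k\,d\gamma_x$.
The $\mu^{(k)}$-integral of the last term is $\int r_k\,d\nu^{(k)}$, which does not depend on $\gamma$.
So \eqref{eq:renorm}, applied to the normalized component, gives
\[
\int_{I_k}H(\gamma_x|\nu)\,\mu(dx)=\int_{I_k}H(\gamma_x|\Gamma_x)\,\mu(dx)+\int_{I_k}H(\Gamma_x|\nu)\,\mu(dx).
\]
The same identity holds on $\{\Delta=0\}$, where $\gamma_x=\Gamma_x=\delta_x$.
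All terms are nonnegative, and summing gives \eqref{eq:pyth}.
\end{proof}

The following example shows that infinite entropy occurs for simple irreducible pairs.

\begin{example}
Let $N\ge0$ be an integer-valued variable with infinite Shannon entropy, and let $E$ be an independent standard exponential variable.
Set $X=e^{-N}$ and $Y=XE$.
Exponential distributions are tilts of one another, so the law of $(X,Y)$ is $\Gamma(\mu,\nu)$ for its marginals.
We have $\lfloor\log Y\rfloor=\lfloor\log E\rfloor-N$, and $\lfloor\log E\rfloor$ has finite Shannon entropy.
So $X$ and $Y$ have infinite mutual information.
By \eqref{eq:pyth}, every element of $\M(\mu,\nu)$ has infinite entropy.
\end{example}

\subsection{The football model with many teams}
\label{sc34}
By strict convexity, the minimizer of \cite{GJT} has equal rows for equal scores.
So by \eqref{eq:pyth}, its rows are $M_i=\Gamma_{x_i}$, where $\Gamma$ is the tilted coupling of the two uniform measures in Subsection \ref{sc11}.
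We can now let $n\to\infty$.
Let $\lambda$ be the uniform measure on $[0,1]$.
The condition $\mu\leqc\lambda$ is the analogue of Moon's condition for tournament limits \cite{Th16}.

\begin{corollary}
Let $\mu\leqc\lambda$ and $\Gamma=\Gamma(\mu,\lambda)$.
For $x,x'\in\supp\mu$, set $p(x,x'):=\omega(\Gamma_x,\Gamma_{x'})$.
\begin{enumerate}[itemsep=3pt]
\item We have $p(x,x')+p(x',x)=1$ and $\int p(x,x')\,\mu(dx')=x$, and $p$ satisfies the SST.
\item Let $(x^n_i)_{i\le n}$ be scores such that $\frac1n\sum_i\delta_{x_i^n/n}\to\mu$, and let $(p^n_{ij})$ be the win probabilities of the entropic football model.
If $x^n_{i_n}/n\to x$ and $x^n_{j_n}/n\to x'$, where $x\ne x'$ belong to $\supp\mu$, then $p^n_{i_nj_n}\to p(x,x')$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The first identity is clear, and $\int p(x,x')\,\mu(dx')=\omega(\Gamma_x,\lambda)=x$.
For $x<x'$, the relation \eqref{eq:swap} holds with $\theta>0$, which gives $p(x,x')<\frac12$.
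So $p(x,x')\ge\frac12$ if and only if $x\ge x'$.
By the stochastic ordering, $p$ is nondecreasing in $x$ and nonincreasing in $x'$.
The SST follows.

(2) Tilted couplings are preserved by scaling.
By Theorem \ref{thm:main} (3), the rescaled rows $i_n$ and $j_n$ converge to $\Gamma_x$ and $\Gamma_{x'}$.
It remains to check that $\Gamma_x\otimes\Gamma_{x'}$ does not charge the diagonal.
Let $z\in\supp\mu$.
If $\Delta(z)>0$, then $\Gamma_z$ has no atom, by Proposition \ref{pro:gibbs}.
If $\Delta(z)=0$, then by \eqref{eq:Delta} the continuous function $u\mapsto\Delta_{\delta_u,\Gamma_u}(z)$ vanishes on $\supp\mu$.
Taking $u=z$ gives $\Gamma_z=\delta_z$.
Since $x\ne x'$, the diagonal is null in all cases.
\end{proof}

\section{Convergence of Sinkhorn's algorithm}
\label{sc4}

In this section, we prove Theorem \ref{thm:sinkhorn}.
The measure $\mu$ is carried by $\bar I$.
Every martingale coupling fixes the endpoints of $I$, so an endpoint charged by $\mu$ is also an atom of $\nu$.
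If $\mu(I)=0$, then $\mu=\nu$ and there is nothing to prove.
So we assume $\mu(I)>0$.

Suppose that $m_k$ is equivalent to $\nu$ and has all exponential moments.
Then $\nu_k\ll\nu$.
Integrating only over a compact subset of $I$ of positive $\mu$-measure, we get $d\nu_k/dm_k\ge c\,e^{-C|y|}$ for some $c,C>0$.
So $m_{k+1}$ is equivalent to $\nu$, and $m_{k+1}\le c^{-1}e^{C|y|}\nu$.
By induction, the iteration is well defined.

Let $\mathcal K$ be the set of martingale laws $\eta\ll\mu\otimes\nu$ with first marginal $\mu$, and denote the second marginal of $\eta$ by $\eta'$.
The following is the mirror descent inequality for Sinkhorn's algorithm \cite{AKL,Le21}, adapted to martingales.

\begin{lemma}\label{lem:mirror}
The sequence $H(\nu_k|\nu)$ is nonincreasing.
For all $\eta\in\mathcal K$ and $k\ge1$,
\begin{equation}\label{eq:mirror}
H(\nu_k|\nu)\le H(\eta'|\nu)+\frac1k\,H(\eta|\mu\otimes\nu).
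\end{equation}
\end{lemma}

\begin{proof}
Let $\hat\pi^0:=\mu\otimes\nu$ and $\hat\pi^{k+1}:=\frac{d\nu}{d\nu_k}(y)\,\pi^k$.
These are probability measures with second marginal $\nu$.
Write $\hat\pi^k=\mu(dx)\,q_x(dy)$.
For $x\in I$, both $q_x$ and $\pi^k_x$ are multiples of tilts of $m_k$, so $\log(d\pi^k_x/dq_x)$ is affine.
It therefore has the same integral under $\eta_x$ and under $\pi^k_x$.
This also holds at the endpoints, where $\eta_x=\pi^k_x=\delta_x$.
Integrating in $x$, we obtain
\begin{equation}\label{eq:proj}
H(\eta|\hat\pi^k)=H(\eta|\pi^k)+H(\pi^k|\hat\pi^k)\ge H(\eta|\pi^k)+H(\nu_k|\nu).
\end{equation}
The measures $\hat\pi^{k+1}$ and $\pi^k$ have the same conditional laws given $y$.
So the chain rule gives $H(\eta|\hat\pi^{k+1})\le H(\eta|\pi^k)+H(\eta'|\nu)$.
Combining this with \eqref{eq:proj},
\[
H(\eta|\pi^{k+1})+H(\nu_{k+1}|\nu)\le H(\eta|\pi^k)+H(\eta'|\nu).
\]
The choice $\eta=\pi^k$ proves the monotonicity.
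For \eqref{eq:mirror}, assume that $H(\eta|\mu\otimes\nu)<\infty$, sum these inequalities, and use $H(\eta|\pi^0)\le H(\eta|\mu\otimes\nu)$, which follows from \eqref{eq:proj}.
\end{proof}

When the entropy is infinite, we cannot take $\eta=\Gamma$.
The next lemma provides a substitute.

\begin{lemma}\label{lem:approx}
There are $\eta_j\in\mathcal K$ such that $H(\eta_j|\mu\otimes\nu)<\infty$ and $H(\eta_j'|\nu)\to0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the cumulant function of $\nu$.
Then $H(\pi^0_x|\nu)=\Lambda^*(x)$ for $\mu$-almost every $x$.
By the convex order and Lemma \ref{lem:chernoff},
\begin{equation}\label{eq:first}
H(\nu_0|\nu)\le H(\pi^0|\mu\otimes\nu)=\int\Lambda^*d\mu\le\int\Lambda^*d\nu\le1+\log2 .
\end{equation}

Fix $\gamma\in\M(\mu,\nu)$ and a compact interval $K\subset I$.
Choose $r>0$ such that $\nu$ charges both $(-\infty,\min K-r]$ and $[\max K+r,\infty)$, and let $\nu^-$ and $\nu^+$ be the corresponding conditional laws.
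Cut $K$ into finitely many intervals of length at most $\varepsilon$.
Let $x$ belong to one of them, say $A$, with $\mu(A)>0$.
The measure $\mu(A)^{-1}\int_A\gamma_u\,\mu(du)$ has a bounded density with respect to $\nu$, and its mean is within $\varepsilon$ of $x$.
Mixing it with $\nu^+$ or $\nu^-$, in a proportion at most $\varepsilon/r$, gives a measure $\eta_x$ with mean $x$.
For $x\notin K$, set $\eta_x:=\pi^0_x$.

By \eqref{eq:first}, $H(\eta|\mu\otimes\nu)<\infty$.
Since $\pi^0_x=\gamma_x$ at the endpoints of $I$,
\[
\eta'\le\nu+\frac\varepsilon r(\nu^++\nu^-)+\int_{I\setminus K}\pi^0_x\,\mu(dx).
\]
Take $K_j\uparrow I$, with $\varepsilon_j$ so small that the middle term is at most $\nu/j$.
The densities $u_j:=d\eta_j'/d\nu$ satisfy $\limsup_j u_j\le1$ almost everywhere, and $u_j\le2+d\nu_0/d\nu$.
By \eqref{eq:first} and dominated convergence, $\int(u_j\log u_j)_+\,d\nu\to0$.
\end{proof}

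\begin{proof}[Proof of Theorem \ref{thm:sinkhorn}]
Lemmas \ref{lem:mirror} and \ref{lem:approx} show that $H(\nu_k|\nu)$ decreases to $0$.
If $\Gamma$ has finite entropy, the rate follows from \eqref{eq:mirror} with $\eta=\Gamma$.
By Pinsker's inequality, $\nu_k\to\nu$ in total variation.
The entropy inequality
\[
\int_{\{|y|>R\}}|y|\,d\nu_k\le H(\nu_k|\nu)+\log\int\exp\big(|y|1_{\{|y|>R\}}\big)\,d\nu
\]
upgrades this to convergence in $W_1$.
Finally, $\pi^k$ is tilted by construction, so $\pi^k=\Gamma(\mu,\nu_k)$.
Theorem \ref{thm:main} (3) gives $\pi^k\to\Gamma(\mu,\nu)$.
\end{proof}

\section{Failure in higher dimension}
\label{sc5}

In this section, we prove Theorem \ref{thm:dim}.
It suffices to treat $d=2$ in (1) and $d=3$ in (2), since the examples embed in any larger dimension.
We write $\eta(y)$ for $\eta(\{y\})$.

\subsection{Nonuniqueness in the plane}
\label{sc51}
We construct a Gibbs coupling whose entropy can be decreased by changing infinitely many rows at once.

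\begin{proof}[Proof of Theorem \ref{thm:dim} (1)]
Identify $\R^2$ with $\mathbb C$.
For $k\in\mathbb Z$, let $R_k:=(2+2i)^k\{\pm1,\pm i\}$, and set $\psi:=6^k$ on $R_k$.
Let
\[
\ell(y):=5\operatorname{Re}y-4,\qquad Q:=\{1,\ 2+2i,\ 2-2i,\ 8\}\subset R_0\cup R_1\cup R_2 .
\]
Then $\psi=\ell$ on $Q$, and
\begin{equation}\label{eq:kite}
\psi-\ell\ge\tfrac13\max(1,6^k)\quad\text{on }R_k\setminus Q .
\end{equation}
Indeed, on $R_k\setminus Q$ we have $\operatorname{Re}y\le\frac14$ for $k<0$, $\operatorname{Re}y\le0$ for $0\le k\le2$, and $\operatorname{Re}y\le8^{k/2}$ for $k\ge3$.

Let $B:=\bigcup_{k\ge0}R_k$.
Define probability measures on $B$ by
\[
\kappa_*(y)\propto e^{-\psi(y)},\qquad \kappa_z(y)\propto e^{\psi(z)\ell(y/z)-\psi(y)}\quad(z\in B).
\]
The last exponent equals $-\psi(z)(\psi-\ell)(y/z)$.
It vanishes on $zQ$, and by \eqref{eq:kite} it is at most $-\psi(y)/3$ elsewhere.
So $\kappa_z$ gives the same mass to the four points of $zQ$, and this mass is bounded below uniformly in $z$.
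Also $\int|y|\,d\kappa_z\le C|z|$ for a constant $C$.

These measures are distinct tilts of $\kappa_*$, so their barycenters $x_*$ and $x_z$ are distinct.
Let
\[
\pi:=c\Big(\delta_{x_*}\otimes\kappa_*+\sum_{z\in B}\psi(z)^{-1}\delta_{x_z}\otimes\kappa_z\Big),
\]
where $c$ normalizes the mass.
Its marginals $\mu,\nu$ have finite first moments because $|2+2i|<6$.
The coupling $\pi$ is a Gibbs coupling, and $H(\pi|\mu\otimes\nu)$ is at most the Shannon entropy of $\mu$, which is finite.
By Lemma \ref{lem:lagrange}, the entropy minimizer is also a Gibbs coupling.
It remains to show that $\pi$ is not the minimizer.

The signed measures
\[
q_z:=6\delta_z-\tfrac72\delta_{(2+2i)z}-\tfrac72\delta_{(2-2i)z}+\delta_{8z},\qquad q_*:=6\sum_{y\in R_1}\delta_y-6\sum_{y\in R_0}\delta_y
\]
have zero mass and zero first moment.
The measure $\sum_z\psi(z)^{-1}q_z$ gives mass $6$ to each point of $R_0$, and mass $1-7=-6$ to each point of $R_1$.
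For $k\ge2$, it gives mass $6^{1-k}(1-7+6)=0$ to each point of $R_k$.
So it equals $-q_*$, and
\[
\xi:=c\Big(\delta_{x_*}\otimes q_*+\sum_{z\in B}\psi(z)^{-1}\delta_{x_z}\otimes q_z\Big)
\]
has zero marginals.
Moreover, $|\xi|\le C'\pi$ for a constant $C'$.
Hence $\pi+s\xi\in\M(\mu,\nu)$ for small $|s|$, and
\[
H(\pi+s\xi|\mu\otimes\nu)=H(\pi|\mu\otimes\nu)+s\int\big[\log\pi_x(y)-\log\nu(y)\big]\,d\xi+O(s^2).
\]
On the support of $\xi$, the function $\log\pi_x(y)$ is bounded.
So $\log\nu(y)$ is $|\xi|$-integrable, and its $\xi$-integral is zero.
Since $\kappa_z$ is constant on $zQ$, only the row $x_*$ contributes.
The coefficient of $s$ is $-c\int\psi\,dq_*=-120c\ne0$, so $\pi$ is not the minimizer.
\end{proof}

\subsection{Nonexistence in dimension three}
\label{sc52}
Here the atoms of $\mu$ lie close to a chain of quadrilateral faces of a convex body.
Each face gives a relation between the values of the potential, and the sum of these relations diverges.

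\begin{proof}[Proof of Theorem \ref{thm:dim} (2)]
\emph{Step 1: the faces.}
For $k\ge0$, let
\[
w_k:=\frac{c}{(k+2)\log^2(k+2)},\qquad n_k:=w_k+w_{k+1},\qquad \lambda_k:=\frac{w_{k+1}}{w_k}\in(0,1),
\]
where $c$ is chosen so that $\sum_k n_k=1$.
Note that $\lambda_k\to1$ and $\sum_kw_k\log w_k=-\infty$.
Let $t_0:=\frac12$ and $t_k:=t_{k-1}(1-\lambda_k)/2$.
Define points of $\R^3$ by
\[
y_k:=(t_k,t_k^2,0),\qquad o_k:=(0,1,(-1)^k),\qquad p_k:=y_k+\lambda_k(o_k-y_{k+1}).
\]
The sequence $o_k$ takes only two values, and
\begin{equation}\label{eq:relation}
w_k\,p_k+w_{k+1}\,y_{k+1}=w_k\,y_k+w_{k+1}\,o_k .
\end{equation}
Let $B$ be the set of all these points.
Its accumulation points are $0$, $o_0$ and $o_1$.
So $\bar B=B\cup\{0\}$ is compact, and the points $y_k$ and $p_k$ are isolated in $\bar B$.

Consider the affine function
\[
\chi_k(u):=u_2-(t_k+t_{k+1})u_1+t_kt_{k+1}-(-1)^k(1+t_kt_{k+1})u_3 .
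\]
We claim that $\chi_k\ge0$ on $\bar B$, with equality exactly on $\{y_k,y_{k+1},o_k,p_k\}$.
We have $\chi_k(y_j)=(t_j-t_k)(t_j-t_{k+1})\in[0,1)$, $\chi_k(0)>0$, $\chi_k(o_k)=0$ and $\chi_k(o_{k+1})>2$.
Next,
\[
\chi_k(p_j)=\chi_k(y_j)-\lambda_j\chi_k(y_{j+1})+\lambda_j\chi_k(o_j).
\]
This is zero for $j=k$, and it is positive when $j-k$ is odd.
If $j\le k-2$, it is positive because $\chi_k(y_j)>\chi_k(y_{j+1})$.
If $j\ge k+2$, it is positive because
\[
\chi_k(y_j)\ge t_kt_{k+1}\Big(1-\frac{t_j}{t_{j-1}}\Big)^2=t_kt_{k+1}\Big(\frac{1+\lambda_j}2\Big)^2>\lambda_jt_kt_{k+1}\ge\lambda_j\chi_k(y_{j+1}).
\]
This proves the claim.

\emph{Step 2: the marginals.}
By \eqref{eq:relation}, the probability measures
\[
a_k:=\frac{w_k\delta_{p_k}+w_{k+1}\delta_{y_{k+1}}}{n_k},\qquad b_k:=\frac{w_k\delta_{y_k}+w_{k+1}\delta_{o_k}}{n_k}
\]
have the same barycenter $z_k$.
The points $y_k,y_{k+1},o_k$ are affinely independent.
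So by the claim, the probability measures on $\bar B$ with barycenter $z_k$ are exactly $\sigma a_k+(1-\sigma)b_k$, for $\sigma\in[0,1]$.

Let $\tau_k:=2^{-k-4}$.
Let $\rho$ be the probability measure on $B$ with $\rho(y_k)=\rho(p_k)=\tau_kw_k$ and $\rho(o_0)=\rho(o_1)>0$.
For $\varepsilon_k\in(0,1)$, let $x_k$ be the barycenter of $\bar\pi_k:=(1-\varepsilon_k)a_k+\varepsilon_k\rho$.
By weak compactness, and since $p_k,y_k,y_{k+1}$ are isolated, the following holds if $\varepsilon_k$ is small enough.
For every probability measure $\eta$ on $\bar B$ with barycenter $x_k$, there is $\sigma\in[0,1]$ such that
\begin{equation}\label{eq:forced}
\begin{gathered}
n_k\eta(p_k)\ge(\sigma-\tau_k)w_k,\qquad n_k\eta(y_{k+1})\ge(\sigma-\tau_k)w_{k+1},\\
n_k\eta(y_k)\ge(1-\sigma-\tau_k)w_k .
\end{gathered}
\end{equation}
Choose such $\varepsilon_k$, with the points $x_k$ distinct, and set
\[
\mu:=\sum_kn_k\delta_{x_k},\qquad \nu:=\sum_kn_k\bar\pi_k .
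\]
These measures have compact support, and $\sum_kn_k\delta_{x_k}\otimes\bar\pi_k$ is a martingale coupling equivalent to $\mu\otimes\nu$.
Moreover, $\nu(y_0)\le\tau_0w_0$, and both $\nu(y_k)$ and $\nu(p_k)$ are at most $(1+\tau_k)w_k$.

\emph{Step 3: a lower bound for every martingale coupling.}
Let $\pi\in\M(\mu,\nu)$.
Write $\pi_k:=\pi_{x_k}$, and let $\sigma_k$ be given by \eqref{eq:forced} for $\eta=\pi_k$.
The inequality $n_0\pi_0(y_0)\le\nu(y_0)$ gives $\sigma_0-\tau_0\ge1-3\tau_0$.
For $k\ge1$, the inequality $n_{k-1}\pi_{k-1}(y_k)+n_k\pi_k(y_k)\le\nu(y_k)$ gives
\[
\sigma_k-\tau_k\ge(\sigma_{k-1}-\tau_{k-1})-3\tau_k .
\]
Hence $\sigma_k-\tau_k\ge\frac58$ for all $k$.
By \eqref{eq:forced}, $\pi_k(p_k)$ and $\pi_k(y_{k+1})$ are bounded below by a positive constant independent of $k$.

\emph{Step 4: the contradiction.}
Assume that $\pi$ is a Gibbs coupling.
Then $G:=\log\pi_0$ is finite and nonpositive on $B$, and $\log\pi_k-G$ is affine on $B$ for each $k$.
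Applying this affine function to \eqref{eq:relation}, we get
\begin{align*}
w_kG(y_k)-w_{k+1}G(y_{k+1})={}&w_kG(p_k)-w_{k+1}G(o_k)\\
&+w_k\log\frac{\pi_k(y_k)}{\pi_k(p_k)}+w_{k+1}\log\frac{\pi_k(o_k)}{\pi_k(y_{k+1})}.
\end{align*}
We have $G(p_k)\le\log(\nu(p_k)/n_0)\le\log(2w_k/n_0)$, and $G(o_k)$ takes only two values.
By Step 3, the right side is therefore at most $w_k\log w_k+Cw_k$, for a constant $C$.
Summing over $k<N$ and using $G(y_N)\le0$,
\[
w_0G(y_0)\le\sum_{k<N}(w_k\log w_k+Cw_k)\longrightarrow-\infty .
\]
This contradicts the finiteness of $G(y_0)$.
\end{proof}

\end{document}
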